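\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb{R}}\def\T{\mathbb{T}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}\def\cN{\mathcal{N}}\def\cG{\mathcal{G}}\def\cS{\mathcal{S}}
\def\Dst{D_{\mathrm{st}}}
\DeclareMathOperator{\osc}{osc}

\title{Diffusions on rapidly varying surfaces: all scaling regimes\\ and removal of the ultraviolet cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large-scale motion of a molecule on a fluctuating membrane depends on how quickly the membrane changes shape. We consider the model of Duncan, Elliott, Pavliotis and Stuart, in which the surface has period $\epsilon$ and Gaussian modes that relax in time $\epsilon^\beta$. We prove a homogenization theorem for every $\beta\in\R$ and every dimension, without symmetry or centering assumptions. For the Helfrich membrane this settles the open range $2<\beta\le3$. We then remove the ultraviolet cut-off from the Helfrich model. For $\beta\ge2$, homogenization holds at rate $\epsilon$ uniformly in the cut-off. However the cut-off is sent to infinity, the particle converges to a Brownian motion with exactly half the molecular diffusivity, and the threshold $\beta=2$ is sharp. We also show that on general surfaces the effective drift need not vanish and the effective diffusivity can be arbitrarily large.
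\end{abstract}

\section{Introduction}

Proteins and lipids move along cell membranes which are themselves in thermal motion. Experiments record the projection of this motion onto a plane, so the measured diffusion tensor reflects both the geometry and the dynamics of the surface. Two approximations are common. In the quenched one the surface is frozen, and in the annealed one the generator of the particle is averaged over the shapes of the surface \cite{NB,RS}.

In \cite{DEPS}, Duncan, Elliott, Pavliotis and Stuart derive both approximations from one model, with spatial period $\epsilon$ and relaxation time $\epsilon^\beta$; the rigorous proofs are in \cite{Du}. For general surfaces they treat the static case, purely temporal fluctuations, $\beta=1$, and, under a centering condition, $\beta=2$. Their computations suggest that the drift appearing at $\beta=1$ is zero and that the centering condition holds, which they prove under a symmetry assumption. For the Helfrich membrane they identify the limit for all $\beta$ outside $(2,3]$, and suggest that no limit exists in that interval. In \cite{DKP}, the authors lift the known limits to rough paths and record the range $(2,3]$ as open. All of these works keep a fixed ultraviolet cut-off, since the Helfrich surface is not differentiable without one.

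Non-diffusive scalings have also been studied for other equations. In \cite{Ga}, the author considers a potential that is periodic in space and time and obtains limits in moving coordinates; see \cite{PZ} for nonlocal operators, and \cite{KP} for convection-diffusion equations with coefficients random in time. In \cite{Rh}, all scalings are treated for generators having a time-independent invariant weight, which is not available here. In \cite{GS}, the authors obtain estimates for periodic equations in divergence form that are uniform in the ratio of the time and space scales. We follow them in regarding this ratio, here $\lambda=\epsilon^{2-\beta}$, as a free parameter.

The objective of this paper is to remove the three restrictions in \cite{DEPS}: the gap in $\beta$, the centering condition and the cut-off. We first show that every surface has an effective velocity $V(\lambda)$ and diffusion tensor $D(\lambda)$, continuous on $[0,\infty]$, and we identify the limit in the moving frame for every $\beta$ (Theorem~\ref{thm:main}). The moving frame is necessary: we exhibit a surface with a single mode on which the particle has a nonzero drift at $\beta=1$ and escapes to infinity for every $\beta>1$ (Theorem~\ref{thm:drift}). On the Helfrich membrane $V=0$, and the annealed limit holds for all $\beta>2$ (Corollary~\ref{cor:helf}).

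The most delicate result concerns the cut-off (Theorem~\ref{thm:uv}). As it is removed, the slope of the Helfrich surface and the drift of the particle both diverge. However, a mode of wavelength $\ell$ relaxes in time $\ell^3$, whereas the particle needs time $\ell^2$ to cross it. We exploit this by an induction over scales and show that the particle converges to a Brownian motion with diffusion tensor $\frac12I$, provided only that $\lambda$ stays away from zero. The value $\frac12$ was noted in \cite{DEPS} as the limit of the annealed formula. Here it is obtained for the process itself, with no separation of scales assumed. For $\beta<2$ we prove that homogenization and removal of the cut-off do not commute.

In Section~\ref{sec:model} we describe the model. In Section~\ref{sec:erg} we establish ergodic estimates that are uniform in $\lambda$. Section~\ref{sec:general} treats general surfaces and Section~\ref{sec:helf} the Helfrich membrane. Concluding remarks are in Section~\ref{sec:concl}. The proofs of the limit theorems and of the estimates uniform in the cut-off are given in Appendices~\ref{app:A} and~\ref{app:B}.

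\section{A Model for Diffusion on a Fluctuating Surface}\label{sec:model}

\subsection{Preliminaries}

Let $e_1,\dots,e_K\in C^\infty(\T^d)$, let $\Gamma=\mathrm{diag}(\Gamma_k)$ with $\Gamma_k>0$, and let $\mu$ be the standard Gaussian measure on $\R^K$. The surface is the graph of $h(x,\eta)=\sum_k\eta_ke_k(x)$. In \cite{DEPS} the modes have a covariance $\Pi$ commuting with $\Gamma$; diagonalizing both and absorbing $\Pi^{1/2}$ into the $e_k$ gives the present form. Writing $\nabla$ for the spatial gradient, set
\[
w=\sqrt{1+|\nabla h|^2},\qquad \Sigma=I-w^{-2}\nabla h\otimes\nabla h,\qquad F=-w^{-2}(\Sigma:\nabla^2h)\nabla h .
\]
The Laplace--Beltrami and Ornstein--Uhlenbeck operators are
\[
\cL f=w^{-1}\nabla\cdot(w\Sigma\nabla f)=\Sigma:\nabla^2f+F\cdot\nabla f,\qquad
\cN=\sum_k\Gamma_k(\partial_{\eta_k}^2-\eta_k\partial_{\eta_k}),
\]
and we put $Q_u=e^{u\cN}$. For $\lambda>0$ and independent standard Brownian motions $B$ and $W$, consider
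\begin{equation}\label{eq:sde}
dX=F(X,\eta)\,dt+\sqrt{2\Sigma(X,\eta)}\,dB,\qquad d\eta=-\lambda\Gamma\eta\,dt+\sqrt{2\lambda\Gamma}\,dW .
\end{equation}
We write $X(t)=X(0)+A(t)+M(t)$, where $A$ is the integral of the drift and $M$ the martingale part. The fast process $Z=(Y,\eta)$, with $Y=X\bmod\mathbb Z^d$, has generator $\cG=\cL+\lambda\cN$ and semigroup $P_t$.

We call initial data \emph{admissible} if $\eta(0)\sim\mu$ and $(X(0),\eta(0))$ is independent of $(B,W)$. The point $X(0)$ may depend on $\eta(0)$, so the state at any later deterministic time is again admissible. In the limit theorems $X(0)=0$, convergence is in law in $C([0,T];\R^d)$, and
\[
X^\epsilon(t)=\epsilon X(t/\epsilon^2).
\]
For $\lambda=\epsilon^{2-\beta}$ this is the process of \cite{DEPS} with period $\epsilon$ and relaxation time $\epsilon^\beta$.

The $L^p$ norm of a random variable is denoted by $\|\cdot\|_p$. For $f(y,\eta)$ we set $|f|_\infty=\sup_y|f|$ and $\|f\|_{p,\infty}=\||f|_\infty\|_{L^p(\mu)}$. By measurable selection, $\|f\|_{p,\infty}$ is the supremum of $\|f(Z(0))\|_p$ over admissible data. Finally, $\cS$ is the algebra of smooth functions on $\T^d\times\R^K$ whose derivatives of all orders grow at most polynomially in $\eta$.

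\subsection{The Helfrich Membrane}

For the Helfrich membrane $d=2$, and the modes are indexed by $k\in\mathbb Z^2$ with $0<|k|\le c$, where $c\ge1$ is the ultraviolet cut-off. Given a bending rigidity $\kappa^*>0$ and a surface tension $\sigma^*\ge0$, let
\[
\Pi_k=\big(\kappa^*|2\pi k|^4+\sigma^*|2\pi k|^2\big)^{-1}\asymp|k|^{-4},\qquad \Gamma_k=\big(|2\pi k|\,\Pi_k\big)^{-1}\asymp|k|^3 .
\]
Each pair $\pm k$ carries the two functions $\sqrt{2\Pi_k}\cos(2\pi k\cdot x)$ and $\sqrt{2\Pi_k}\sin(2\pi k\cdot x)$. The law of the surface is invariant under translations and lattice symmetries, and $\E|\nabla h|^2$ grows like $\log c$.

\section{Ergodicity of the Fast Process}\label{sec:erg}

The invariant measure of $Z$ is not explicit and $\cG$ is not uniformly elliptic. We therefore work conditionally on the surface. Let $q_y$ be the law of $Y(1)$ given the whole path of $\eta$, when $Y(0)=y$, and normalize the total variation distance to be at most one. We use two conditions.
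\begin{description}
\item[(M)] For every $p<\infty$ and all admissible data, $\|\sup_{t\le1}|A(t)|\|_p\le C_p$.
\item[(O)] For some $\delta_0>0$ and all $\eta(0)$-measurable points $y,y'$, we have $\E\,d_{TV}(q_y,q_{y'})\le1-\delta_0$.
\end{description}

\begin{proposition}\label{prop:nash}
Conditions \textup{(M)} and \textup{(O)} hold with constants depending only on $d$, $K$ and an upper bound for $\max_k\|e_k\|_{C^2}$. In particular the constants do not depend on $\lambda$ or $\Gamma$.
\end{proposition}

\begin{proof}
Condition (M) follows from $|F|\le C|\eta|$. For (O) we use the argument of Nash \cite{Na}, which needs only time averages of the ellipticity constants. Put $\omega(t)=1+|\eta(t)|^2$. With probability at least $\frac12$ we have $\int_0^1\omega\le2K+2$. Fix such a path. The integral of $1/\omega$ over either half of $[0,1]$ is then at least $1/(8K+8)$. Also $I/(C\omega)\le\Sigma\le I$ and $|\nabla\log w|^2\le C\omega$.

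For $t>0$ the conditional density $q$ of $Y(t)$ is positive, is smooth in $y$, and solves
\[
\partial_tq=\nabla\cdot(\Sigma\nabla q-q\,\Sigma\nabla\log w).
\]
Let $E=\int q^2$. Nash's inequality $E^{1+2/d}\le C(\int|\nabla q|^2+E)$ gives
\[
E'\le-\frac1{C\omega}\int|\nabla q|^2+C\omega E\le-\frac{E^{1+2/d}}{C\omega}+C\omega E,
\]
whence $E\le C$ on $[\frac12,1]$. At these times the set $\{q\ge\frac12\}$ has measure at least $1/(4C)$, by the Cauchy--Schwarz inequality. For $G=-\int\log q$, the Poincar\'e inequality then yields
\[
G'\le-\frac1{C\omega}\int|\nabla\log q|^2+C\omega\le-\frac{(G-1)_+^2}{C\omega}+C\omega .
\]
Hence $G(1)\le C$, whatever the value of $G(\frac12)$. For two such densities at time $1$, Jensen's inequality gives $\int\log\max(q,q')\le\log2$, and therefore
\[
\int\min(q,q')\ge\exp\int\log\min(q,q')\ge\tfrac12e^{-2C}.\qedhere
\]
\end{proof}

Set $T_\lambda=1+(\lambda\min_k\Gamma_k)^{-1}$.

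\begin{proposition}\label{prop:gap}
Under \textup{(O)}, the process $Z$ has a unique invariant probability measure $\rho$. For $2\le p<\infty$,
\begin{equation}\label{eq:gap}
\|P_tf-\rho(f)\|_{p,\infty}\le Ce^{-t/(CT_\lambda)}\|f\|_{p,\infty},
\end{equation}
where $C$ depends only on $p$ and $\delta_0$.
\end{proposition}

\begin{proof}
Let $\osc$ denote the oscillation in $y$, and let $g=\osc f$, a function of $\eta$. Conditioning on the path of $\eta$ gives $\osc P_sf\le Q_{\lambda s}g$. The function $\vartheta(\eta)=\sup_{y,y'}\E_\eta d_{TV}(q_y,q_{y'})$ satisfies $\vartheta\le1$ and $\mu(\vartheta)\le1-\delta_0$. Conditioning again,
\[
\osc P_{1+s}f\le\sup_{y,y'}\E_\eta\big[d_{TV}(q_y,q_{y'})\,Q_{\lambda s}g(\eta(1))\big]\le\vartheta\,\mu(g)+Q_\lambda|Q_{\lambda s}g-\mu(g)| .
\]
Interpolating the spectral gap of $\cN$ with the trivial $L^\infty$ bound, we see that the $L^p(\mu)$ norm of the right side is at most
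\[
\big((1-\delta_0)^{1/p}+2e^{-2\lambda s\min_k\Gamma_k/p}\big)\|g\|_{L^p(\mu)} .
\]
This is a strict contraction for $s=CT_\lambda$. By iteration, $P_tf$ differs from the function $\eta\mapsto P_tf(0,\eta)$ by at most the right side of \eqref{eq:gap}. On functions of $\eta$ we have $P_t=Q_{\lambda t}$, so $P_{2t}f$ differs from a constant by a quantity of the same form.

An invariant measure exists by the Krylov--Bogoliubov argument. Any such measure has $\eta$-marginal $\mu$, so that $|\rho(f)|\le\|f\|_{p,\infty}$. The constant may thus be replaced by $\rho(f)$, which also proves uniqueness.
\end{proof}

Expanding the square and using \eqref{eq:gap}, we obtain for admissible data
\begin{equation}\label{eq:lln}
\Big\|\int_0^t\big(f(Z(s))-\rho(f)\big)\,ds\Big\|_2\le C\sqrt{tT_\lambda}\,\|f\|_{2,\infty},
\end{equation}
and likewise for sums over integer times. We define the effective velocity and the corrector by
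\[
V=\rho(F),\qquad \chi=\int_0^\infty(P_tF-V)\,dt=\sum_{n\ge0}(P_n\bar A-V),\qquad\text{where }\bar A(z)=\E_zA(1).
\]
The variables $\zeta_n=X(n+1)-X(n)-V+\chi(Z(n+1))-\chi(Z(n))$ are martingale differences. The effective diffusion tensor is $D=\rho(\Phi)$, where $\Phi(z)=\frac12\E_z[\zeta_0\otimes\zeta_0]$. By \eqref{eq:gap},
\begin{equation}\label{eq:VD}
V=\lim_{n\to\infty}\frac{\E X(n)}n,\qquad D=\lim_{n\to\infty}\frac{\mathrm{Cov}\,X(n)}{2n}.
\end{equation}
The next result, proved in Appendix~\ref{app:clt}, allows the surface itself to vary with $\epsilon$.

\begin{proposition}\label{prop:clt}
Consider a family of models for which \textup{(M)} and \textup{(O)} hold uniformly and each norm $\|\chi\|_{p,\infty}$ is uniformly bounded. The last requirement is automatic if $T_\lambda$ is bounded. Then, with $C$ uniform over the family,
\begin{equation}\label{eq:rate}
\sup_{t\le T}\big|\E f\big(X^\epsilon(t)-Vt/\epsilon\big)-\E f\big(\sqrt{2D}\,B(t)\big)\big|\le C\epsilon\sqrt{T_\lambda}\,\|f\|_{C^3_b},\qquad 0<\epsilon\le1 .
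\end{equation}
Along any sequence with $\epsilon^2T_\lambda\to0$ and $D\to D_*$, the process $X^\epsilon(t)-Vt/\epsilon$ converges to $\sqrt{2D_*}\,B(t)$.
\end{proposition}

\section{Diffusion on Surfaces Fluctuating at an Arbitrary Speed}\label{sec:general}

\subsection{The Homogenization Result}

We fix the $e_k$ and $\Gamma$ and write $V(\lambda)$ and $D(\lambda)$. Their values at $\lambda=0$ and $\lambda=\infty$ come from two classical cell problems.

For a frozen surface, let $\langle f\rangle=\int fw\,dy/\int w\,dy$ and let $\chi_0$ solve $\cL\chi_0=-F$ with $\int\chi_0\,dy=0$. As in \cite{DEPS}, put
\[
\Dst(\eta)=\big\langle(I+\nabla\chi_0)\Sigma(I+\nabla\chi_0)^\top\big\rangle,\qquad D(0)=\mu(\Dst),\qquad L=\mu\big(\langle\cN\chi_0\rangle\big),
\]
and set $V(0)=0$.

For an infinitely fast surface, let $\bar\Sigma$, $\bar F$ and $\bar\cL$ be the $\mu$-averages of $\Sigma$, $F$ and $\cL$. The operator $\bar\cL$ is uniformly elliptic on $\T^d$; let $\bar\rho$ be its invariant probability measure. We set
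\[
V(\infty)=\bar\rho(\bar F),\qquad \bar\cL\bar\chi=V(\infty)-\bar F,\qquad D(\infty)=\bar\rho\big((I+\nabla\bar\chi)\bar\Sigma(I+\nabla\bar\chi)^\top\big).
\]
The following theorem is proved in Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
Let $d$, $K$, $\Gamma$ and $e_1,\dots,e_K$ be arbitrary.
\begin{enumerate}[(i)]
\item The functions $V$ and $D$ are continuous on $[0,\infty]$, and
\begin{align*}
V(\lambda)&=\lambda L+O(\lambda^2),& D(\lambda)&=D(0)+O(\lambda)&&(\lambda\to0),\\
V(\lambda)&=V(\infty)+O(\lambda^{-1}),& D(\lambda)&=D(\infty)+O(\lambda^{-1})&&(\lambda\to\infty).
\end{align*}
\item Estimate \eqref{eq:rate} holds for all $\lambda>0$ with a constant independent of $\lambda$. If $\epsilon\to0$, $\lambda\to\lambda_*\in[0,\infty]$ and $\lambda/\epsilon^2\to\infty$, then $X^\epsilon(t)-V(\lambda)t/\epsilon$ converges to $\sqrt{2D(\lambda_*)}\,B(t)$.
\item If $\epsilon\to0$ and $\lambda/\epsilon^2\to\theta\in[0,\infty)$, then $X^\epsilon(t)$ converges to $\int_0^t\sqrt{2\Dst(\hat\eta(\theta s))}\,dB(s)$. Here $\hat\eta$ is stationary with generator $\cN$ and is independent of $B$.
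\end{enumerate}
\end{theorem}

Every sequence $(\epsilon,\lambda)$ with $\epsilon\to0$ has a subsequence covered by (ii) or (iii). The power laws are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Scaling regime & Subtracted from $X^\epsilon(t)$ & Macroscopic limit\\
\hline
$\beta<0$ & $0$ & $\sqrt{2\Dst(\hat\eta(0))}\,B(t)$\\
$\beta=0$ & $0$ & $\int_0^t\sqrt{2\Dst(\hat\eta(s))}\,dB(s)$\\
$0<\beta<1$ & $0$ & $\sqrt{2D(0)}\,B(t)$\\
$\beta=1$ & $0$ & $Lt+\sqrt{2D(0)}\,B(t)$\\
$1<\beta<2$ & $V(\lambda)t/\epsilon$ & $\sqrt{2D(0)}\,B(t)$\\
$\beta=2$ & $V(1)t/\epsilon$ & $\sqrt{2D(1)}\,B(t)$\\
$\beta>2$ & $V(\lambda)t/\epsilon$ & $\sqrt{2D(\infty)}\,B(t)$\\
\hline
\end{tabular}
\caption{The limits on an arbitrary surface when $\lambda=\epsilon^{2-\beta}$.}\label{tab}
\end{table}

\subsection{Properties of the Effective Drift and Diffusion Tensor}

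The two questions about the drift left open in \cite{DEPS} are whether $L=0$ and whether the centering condition $V(1)=0$ holds. The answer to both is yes in one dimension and no in two. The mechanism in the counterexample is that of a flashing ratchet \cite{Re}. We use the profile
\[
e(y)=\frac1{2\pi}\big(\cos2\pi y_1+\sin2\pi y_1+\cos2\pi y_1\cos2\pi y_2\big).
\]

\begin{theorem}\label{thm:drift}
\begin{enumerate}[(i)]
\item If $d=1$, then $V\equiv0$ for every surface.
\item Let $d=2$, $K=1$, $\Gamma=1$ and $h=\delta\eta\,e(y)$ with $0<\delta\le1$. Then, uniformly in $\lambda>0$, the first component of $V$ satisfies
\[
V_1(\lambda)=-\frac{\pi\delta^4}2\Big(\frac\lambda{\lambda+2\pi^2}+\frac\lambda{\lambda+8\pi^2}\Big)+O\big(\delta^6\min(1,\lambda)\big).
\]
Hence, for small $\delta$, we have $L\ne0$ and $V(\lambda)\neq0$ for all $\lambda\in(0,\infty]$. Moreover $|X^\epsilon(t)|\to\infty$ in probability for all $t>0$ and all $\beta>1$.
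\item Let $d=K=2$, $\lambda=\Gamma_1=1$ and $h=\delta(\eta_1+\eta_2)e(y)$, with $\delta>0$ small and fixed. Then $D_{11}\to\infty$ as $\Gamma_2\to0$.
\end{enumerate}
\end{theorem}

The proof uses the following comparison with approximate correctors.

\begin{lemma}\label{lem:approx}
Let $\psi\in\cS^d$ satisfy $F+\cG\psi=v+r$, where $v$ is a constant, and put
\[
\Phi_\psi=(I+\nabla\psi)\Sigma(I+\nabla\psi)^\top+\lambda\nabla_\eta\psi\,\Gamma\,\nabla_\eta\psi^\top .
\]
Then $V=v+\rho(r)$. For unit vectors $\xi$, with $C$ depending only on $\delta_0$,
\[
\big|\sqrt{\xi\cdot D\xi}-\sqrt{\xi\cdot\rho(\Phi_\psi)\xi}\big|\le C\sqrt{T_\lambda}\,\|r\|_{2,\infty}.
\]
\end{lemma}

\begin{proof}
The first claim follows from $\rho(\cG\psi)=0$. By It\^o's formula, $X(t)-Vt+\psi(Z(t))$ is the sum of $\int_0^t(r(Z)-\rho(r))\,ds$ and a martingale with bracket $2\int_0^t\Phi_\psi(Z)\,ds$. Now apply \eqref{eq:lln} and \eqref{eq:VD}.
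\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
(i) Here $\cL=(w^{-1}\partial_x)^2$. Given the path of $\eta$, we therefore have $X(t)=\varphi_t(0)$, where $\varphi_t$ is the flow of the Stratonovich equation $dx=\sqrt2\,w^{-1}\circ dB$. The inverse $\varphi_t^{-1}$ is the flow of the same equation driven by $\eta(t-s)$ and $B(t-s)-B(t)$; see \cite[Chapter~4]{Ku}. As $\eta$ is reversible, $\varphi_t^{-1}(0)$ and $\varphi_t(0)$ have the same law. The map $\varphi_t$ is increasing and commutes with integer shifts, so $|\varphi_t(0)+\varphi_t^{-1}(0)|\le1$. Thus $|\E X(t)|\le\frac12$ and $V=0$.

(ii) In this proof $O(\delta^n)$ is a quantity bounded by $\delta^n$ times a polynomial in $|\eta|$ that does not depend on $\lambda$. With $z=\delta\eta$ we have
\[
\cL=\Delta+z^2\cL_2+O(\delta^4),\qquad F=z^2F_2+z^4F_4+O(\delta^6),\qquad w=1+z^2w_2+O(\delta^4),
\]
where $F_2=-\Delta e\,\nabla e$ and $w_2=\frac12|\nabla e|^2$. Expanding the identities $\int wF=0$ and $\int w\cL g=0$ gives
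\begin{equation}\label{eq:ids}
\int F_2=0,\qquad\int F_4=-\int w_2F_2,\qquad\int\cL_2g=-\int w_2\Delta g .
\end{equation}
Suppose that $f=\delta^2f_2+\delta^4f_4+O(\delta^6)$, where $f_2,f_4$ are polynomials in $\eta$ with smooth coefficients and $\int f_2\,dy=0$. Solve
\[
-(\Delta+\lambda\cN)\psi_2=f_2,\qquad-(\Delta+\lambda\cN)\psi_4=f_4+\eta^2\cL_2\psi_2-v_f(\lambda),
\]
where $v_f(\lambda)$ is the $dy\,d\mu$-average of $f_4+\eta^2\cL_2\psi_2$. On the coefficient of the $n$th Hermite polynomial the solution operator is $(n\lambda-\Delta)^{-1}$, so the $y$-derivatives of $\psi_2$ and $\psi_4$ are $O(1)$. It follows that
\begin{equation}\label{eq:pert}
f+\cG(\delta^2\psi_2+\delta^4\psi_4)=\delta^4v_f(\lambda)+O(\delta^6),\qquad\text{so that}\quad\rho(f)=\delta^4v_f(\lambda)+O(\delta^6).
\end{equation}
For $f=F$ we have $\psi_2=(-\Delta)^{-1}F_2+(\eta^2-1)(2\lambda-\Delta)^{-1}F_2$, and \eqref{eq:ids} gives
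\[
v(\lambda):=v_F(\lambda)=\int w_2\Big(-3+1+\frac{-2\Delta}{2\lambda-\Delta}\Big)F_2=\int|\nabla e|^2\,\frac{2\lambda}{2\lambda-\Delta}(\Delta e\,\nabla e).
\]
With $a=2\pi y_1$ and $b=2\pi y_2$,
\begin{align*}
|\nabla e|^2&=\tfrac32-\sin2a+(1-\cos2a-\sin2a)\cos b-\tfrac12\cos2a\cos2b,\\
\tfrac1{2\pi}\Delta e\,\partial_1e&=\tfrac12\sin2a-\cos2a-\tfrac12(1+3\cos2a-3\sin2a)\cos b+\tfrac12\sin2a\cos2b .
\end{align*}
In the inner product of these two expressions the modes $\cos b$ and $\sin2a$ each contribute $-\frac14$. The contributions of $\cos2a\cos b$ and $\sin2a\cos b$, which have the same eigenvalue, cancel. This gives the stated leading term, with error $O(\delta^6)$.

To improve the error for small $\lambda$, note that $F=-\cG\chi_0+\lambda\cN\chi_0$, so $V=\lambda\rho(\cN\chi_0)$. As a function of $(y,z)$, the corrector $\chi_0$ is even in $z$, vanishes at $z=0$, and belongs to $\cS$ by Lemma~\ref{lem:S}. Hence \eqref{eq:pert} applies to $f=\cN\chi_0$ and gives $V=\lambda\delta^4v_f(\lambda)+O(\lambda\delta^6)$. The two coefficients of $\delta^4$ must agree, which proves the formula. The remaining claims follow from Theorem~\ref{thm:main}, since $|V(\lambda)|/\epsilon\asymp\epsilon^{-\min(1,\beta-1)}$.

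(iii) Repeat the construction with $z=\delta(\eta_1+\eta_2)$, treating $\eta_2$ as a parameter. The Hermite expansion in $\eta_1$ is now
\[
(\eta_1+\eta_2)^2=(\eta_1^2-1)+2\eta_2\,\eta_1+(1+\eta_2^2),
\]
and the same computation replaces $v(\lambda)$ by $v(1)+2\eta_2^2\,v(\frac12)$. The function
\[
\psi=\delta^2\psi_2+\delta^4\psi_4+\Gamma_2^{-1}\delta^4\eta_2^2\,v(\tfrac12)
\]
therefore satisfies $F+\cG\psi=\text{const}+O(\delta^6+\Gamma_2)$. By Proposition~\ref{prop:nash}, the constant in Lemma~\ref{lem:approx} is independent of $\delta$ and $\Gamma_2\le1$. Keeping only the $\eta_2$-derivative in $\Phi_\psi$, we find
\[
\sqrt{\Gamma_2D_{11}}\ge2\delta^4|v_1(\tfrac12)|-C(\delta^6+\Gamma_2).\qedhere
\]
\end{proof}

\section{Diffusion on a Helfrich Surface}\label{sec:helf}

\subsection{The Regime $\beta>2$}

We first compute the action of $Q_u$ on the coefficients. Write $\Sigma=a(\nabla h)$ and $F=b(\nabla h):\nabla^2h$, where $a$, $b$ and all their derivatives are bounded. Let $h^u=h(\cdot,e^{-u\Gamma}\eta)$. The operator $Q_u$ replaces $h$ by $h^u$ plus an independent centered stationary Gaussian field. At a given point the gradient of that field is independent of its Hessian and has covariance $s_u^2I$, where $s_u^2=\frac12\sum_k|2\pi k|^2\Pi_k(1-e^{-2u\Gamma_k})$. Hence
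\begin{equation}\label{eq:mehler}
Q_u\Sigma=a_u(\nabla h^u),\qquad Q_uF=b_u(\nabla h^u):\nabla^2h^u,
\end{equation}
where $a_u$ and $b_u$ are the convolutions of $a$ and $b$ with the centered Gaussian of covariance $s_u^2I$.

Letting $u\to\infty$ recovers the annealed coefficients of \cite{DEPS}, namely $\bar F=0$ and $\bar\Sigma=\frac12(1+\E w^{-2})I$. Also $V\equiv0$, because $X$ and $-X$ have the same law. Theorem~\ref{thm:main} now gives the following result.

\begin{corollary}\label{cor:helf}
On the Helfrich membrane with a fixed cut-off, $X^\epsilon$ converges for every $\beta\in\R$. For every $\beta>2$, and in particular for $2<\beta\le3$, the limit is a Brownian motion with diffusion tensor $\frac12(1+\E w^{-2})I$. For test functions in $C_b^3$ the error is $O(\epsilon+\epsilon^{\beta-2})$, uniformly on $[0,T]$.
\end{corollary}

\subsection{Removal of the Ultraviolet Cut-off}

We now write $D(\lambda,c)$ to display the cut-off.

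\begin{theorem}\label{thm:uv}
Fix $\kappa^*>0$, $\sigma^*\ge0$ and $\lambda_0>0$.
\begin{enumerate}[(i)]
\item For all $c\ge1$, $\lambda\ge\lambda_0$ and $\epsilon\in(0,1]$, with $C$ independent of these three parameters,
\[
\sup_{t\le T}\big|\E f(X^\epsilon(t))-\E f\big(\sqrt{2D(\lambda,c)}\,B(t)\big)\big|\le C\epsilon\|f\|_{C_b^3}.
\]
\item As $c\to\infty$, we have $D(\lambda,c)\to\frac12I$ uniformly in $\lambda\ge\lambda_0$. Along every sequence with $c\to\infty$, $\lambda\ge\lambda_0$ and $\epsilon\in(0,1]$, the process $X^\epsilon$ converges to a standard planar Brownian motion.
\item As $c\to\infty$, we have $D(0,c)\to0$.
\end{enumerate}
\end{theorem}

Part (ii) does not require $\epsilon\to0$, so it applies to the unscaled system \eqref{eq:sde}. It also covers every $\beta\ge2$ with an arbitrary cut-off $c(\epsilon)\to\infty$. This range is sharp. For $\beta<2$, letting $c\to\infty$ first gives Brownian motion by (ii). Letting $\epsilon\to0$ first gives a particle at rest, by (iii) and Theorem~\ref{thm:main}.

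The proof rests on two propositions, established in Appendix~\ref{app:B}. Set
\[
\ell_j=2^{-j},\qquad u_j=\ell_j^3,\qquad F^j=Q_{u_j}F,\qquad\Sigma^j=Q_{u_j}\Sigma,\qquad\gamma=\tfrac1{400}.
\]
Thus $F^j$ and $\Sigma^j$ are the coefficients with the wavelengths below $\ell_j$ averaged out.

\begin{proposition}\label{prop:local}
Let $p<\infty$ and $\nu>0$. Uniformly in $c\ge1$, $\lambda\ge\lambda_0$, $j\ge0$, $\tau\in(0,1]$ and admissible data,
\begin{align}
\Big\|\sup_{t\le\tau}|A(t)|\Big\|_p&\le C\tau^{3/5},\label{eq:loc1}\\
\Big\|\sup_{t\le1}\Big|\int_0^t(F-F^j)(Z(r))\,dr\Big|\Big\|_p&\le C\ell_j^{\gamma},\label{eq:loc2}\\
\Big\|\sup_{t\le\tau}\Big|\int_0^t(\Sigma-\Sigma^j)(Z(r))\,dr\Big|\Big\|_p&\le C\ell_j^{-\nu}\big(\ell_j\tau^{2/3}+\ell_j^{1/5}\tau\big).\label{eq:loc3}
\end{align}
\end{proposition}

For fixed $u>0$ we have $s_u\to\infty$ as $c\to\infty$. Hence $a_u\to\frac12I$ and $b_u\to0$, boundedly and locally uniformly, while $\|h^u\|_{C^2}$ has bounded moments. By \eqref{eq:mehler}, $\|F^j\|_{p,\infty}$ and $\|\Sigma^j-\frac12I\|_{p,\infty}$ tend to zero for each fixed $j$. Together with \eqref{eq:loc2} and \eqref{eq:loc3} this shows that
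\begin{equation}\label{eq:small}
\sup_{t\le1}|A(t)|+\sup_{t\le1}\Big|\int_0^t\big(\Sigma(Z(r))-\tfrac12I\big)\,dr\Big|\longrightarrow0\qquad(c\to\infty)
\end{equation}
in every $L^p$, uniformly in $\lambda\ge\lambda_0$ and in admissible data.

\begin{proposition}\label{prop:overlap}
Condition \textup{(O)} holds uniformly in $c\ge1$ and $\lambda\ge\lambda_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:uv}]
(i) By \eqref{eq:loc1} and Proposition~\ref{prop:overlap}, conditions (M) and (O) hold uniformly. Since $T_\lambda$ is bounded and $V=0$, Proposition~\ref{prop:clt} applies.

(ii) By \eqref{eq:small}, $\|\bar A\|_{2,\infty}\to0$, and then $\|\chi\|_{2,\infty}\to0$ by \eqref{eq:gap}. Starting from $\rho$, we deduce that $\zeta_0-M(1)\to0$ in $L^2$. Hence $D=\E\int_0^1\Sigma(Z)\,dt+o(1)\to\frac12I$. For the convergence of the process we may pass to a subsequence along which $\epsilon$ tends to zero or is bounded below. In the first case we use Proposition~\ref{prop:clt}. In the second we apply \eqref{eq:small} on finitely many unit intervals, followed by the martingale central limit theorem.

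(iii) We use the variational formula of \cite{DEPS}: for a unit vector $\xi$,
\[
\xi\cdot\Dst\xi=\inf_{v\in H^1(\T^2)}\big\langle|\Sigma^{1/2}(\xi+\nabla v)|^2\big\rangle\le1 .
\]
We build $v$ so that $\xi+\nabla v$ is nearly a small multiple of $\nabla h$. Let $h_N$ be the part of $h$ with $|k|\le N$. Given $N_1<\dots<N_n\le c$, put $p_i=\nabla h_{N_i}$, $\xi_0=\xi$ and
\[
\alpha_i=\frac{\xi_{i-1}\cdot p_i}{1+|p_i|^2},\qquad\xi_i=\xi_{i-1}-\alpha_ip_i,\qquad v=\sum_{i=1}^n\alpha_i(h-h_{N_i}).
\]
Then $|\xi_i|\le1$ and $\xi+\nabla v=\xi_n+\sum_i\big(\alpha_i\nabla h+(h-h_{N_i})\nabla\alpha_i\big)$. Since $|\Sigma^{1/2}\nabla h|\le1$,
\[
|\Sigma^{1/2}(\xi+\nabla v)|\le\Xi:=|\xi_n|+C\sum_{i=1}^n\frac{1+|h-h_{N_i}|\,(|\nabla\xi_{i-1}|+|\nabla^2h_{N_i}|)}{(1+|p_i|^2)^{1/2}} .
\]
At a fixed point, $\|h-h_N\|_p\le C/N$ and $\|\nabla^2h_N\|_p\le CN$. Let $N_i\to\infty$ with $N_1,\dots,N_{i-1}$ fixed. Then $|p_i|\to\infty$ in probability, so the $i$th summand tends to zero in $L^4$, uniformly in $c\ge N_i$. Also the direction of $p_i$ becomes uniform and independent of $\xi_{i-1}$, so $\E|\xi_i|^4\to\frac38\E|\xi_{i-1}|^4$. Choosing $n$ and then $N_1,\dots,N_n$ in turn, we can make $\|\Xi\|_4$ as small as we wish, uniformly in $c\ge N_n$.

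The area $\bar w=\int w\,dy$ is Lipschitz in $\eta$, uniformly in $c$, so its variance is bounded by the Gaussian Poincar\'e inequality. Its mean is comparable to $\|w\|_2$ and tends to infinity. Therefore
\[
\xi\cdot D(0,c)\xi\le\P\big(\bar w<\tfrac12\E\bar w\big)+\frac{2\E[w\Xi^2]}{\E\bar w}\le o(1)+C\|\Xi\|_4^2 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:concl}

We have identified the macroscopic limit of the model of \cite{DEPS} for every relation between the spatial and temporal scales and every choice of modes. In two dimensions the fluctuations of the surface can transport the particle and can enhance its diffusion. On the Helfrich membrane the annealed approximation is correct throughout $\beta>2$. It also becomes exact at every fixed coupling $\lambda>0$ when the cut-off is removed, because the slope of the surface is then dominated by modes much faster than the particle.

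Two questions remain. For $\beta<2$ we have shown that the two iterated limits differ, but we have not identified the limit along a prescribed curve $c=c(\epsilon)\to\infty$. We also do not know whether $D(\lambda,c)$ is increasing in $\lambda$ for the Helfrich spectrum, as the simulations in \cite{NB} suggest.

\appendix
\section{Proofs of the Limit Theorems}\label{app:A}

\subsection{Proof of Proposition~\ref{prop:clt}}\label{app:clt}

We use the classical martingale approximation, keeping track of constants. If $T_\lambda$ is bounded, the bound on $\chi$ follows from (M) and \eqref{eq:gap} applied to $\bar A$. Under the hypotheses, $|V|$, $\|\zeta_n\|_p$ and $\|\Phi\|_{p,\infty}$ are uniformly bounded. Put $U_n=\epsilon\sum_{k<n}\zeta_k$. The difference between $X^\epsilon(t)-Vt/\epsilon$ and $U_{\lfloor t/\epsilon^2\rfloor}$ is $O(\epsilon)$ in $L^4$ for each $t$, and its supremum over $[0,T]$ is $O(\epsilon^{1/2})$ in $L^4$.

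By \eqref{eq:lln}, the conditional variance $2\epsilon^2\sum_{k<t/\epsilon^2}\Phi(Z(k))$ equals $2tD+O(\epsilon\sqrt{T_\lambda})$ in $L^2$. The Lindeberg condition follows from the fourth moments. The martingale central limit theorem \cite[Chapter~7]{EK} now gives the convergence statement.

For \eqref{eq:rate} we may assume that $\|f\|_{C^3_b}=1$ and $\epsilon^2T_\lambda\le1$. Let $n=\lfloor t/\epsilon^2\rfloor$, and set $f_k(x)=\E f(x+\epsilon\sqrt{2D}\,B(n-k))$ and $H_k=\nabla^2f_{k+1}(U_k)$. Taylor's formula gives
\[
\E f_{k+1}(U_{k+1})-\E f_k(U_k)=\epsilon^2\,\E\big[(\Phi(Z(k))-D):H_k\big]+O(\epsilon^3).
\]
The sequence $H_k$ is bounded and adapted, and $\|H_k-H_l\|_2\le C\epsilon|k-l|^{1/2}$. With $m=\lceil T_\lambda\rceil$, write $H_k$ as $H_{k\bmod m}$ plus the increments $H_{k-im}-H_{k-(i+1)m}$. Applying \eqref{eq:gap} to each term, we obtain
\[
\big|\E[(\Phi(Z(k))-D):H_k]\big|\le C\epsilon\sqrt m+Ce^{-k/(Cm)} .
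\]
Summing over $k<n$ gives a total error of at most $C(\epsilon\sqrt m+\epsilon^2m)$, which proves \eqref{eq:rate}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:S}
Let $f\in\cS$. If $\langle f\rangle=0$ for all $\eta$, the solution of $\cL\psi=f$ with $\int\psi\,dy=0$ belongs to $\cS$. If $\mu(f(y,\cdot))=0$ for all $y$, then $\cN\psi=f$ has a solution in $\cS$.
\end{lemma}

\begin{proof}
The first equation reads $\nabla\cdot(w\Sigma\nabla\psi)=wf$, where $w\Sigma\ge I/(C(1+|\eta|))$. Its solution is smooth. Each derivative $\partial^\alpha\psi$ in $(y,\eta)$ has mean zero and solves an equation with the same operator. The right side is $\partial^\alpha(wf)$ plus the divergence of a combination, with coefficients in $\cS$, of the $\nabla\partial^{\alpha'}\psi$ with $\alpha'<\alpha$. The energy estimate and induction bound every $\|\partial^\alpha\psi\|_{H^1(\T^d)}$ polynomially in $\eta$, and the Sobolev embedding gives $\psi\in\cS$.

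For the second equation take $\psi=-\int_0^\infty Q_uf\,du$. By Mehler's formula, every derivative of $Q_uf$ is bounded by $e^{-u\min_k\Gamma_k}$ times a polynomial in $|\eta|$.
\end{proof}

\emph{Part (i).} The limits in \eqref{eq:VD} are locally uniform in $\lambda\in(0,\infty)$, by Propositions~\ref{prop:nash} and~\ref{prop:gap}. The moments of $X(n)$ are continuous in $\lambda$, so $V$ and $D$ are continuous on $(0,\infty)$.

Let $\lambda\le1$ and $f\in\cS$. Solving $\cL\psi=\langle f\rangle-f$ and using $\rho(\cG\psi)=0$, we obtain
\begin{equation}\label{eq:rho0}
\rho(f)=\mu(\langle f\rangle)+\lambda\rho(\cN\psi)=\mu(\langle f\rangle)+O(\lambda).
\end{equation}
Choose $g(\eta)$ with $\cN g=L-\langle\cN\chi_0\rangle$, and then $\psi_1$ with $\cL\psi_1=L-\cN(\chi_0+g)$. For $\psi=\chi_0+g+\lambda\psi_1$ we have
\[
F+\cG\psi=\lambda L+\lambda^2\cN\psi_1,\qquad\Phi_\psi=(I+\nabla\chi_0)\Sigma(I+\nabla\chi_0)^\top+O(\lambda),
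\]
the error being measured in $\|\cdot\|_{2,\infty}$. Lemma~\ref{lem:approx} and \eqref{eq:rho0} give the expansions at $\lambda=0$.

Let $\lambda\ge1$ and $f\in\cS$, and let $\bar f(y)$ be the $\mu$-average of $f$. Choose $\psi_0(y)$ with $\bar\cL\psi_0=\bar\rho(\bar f)-\bar f$, and then $\psi_1$ with $\cN\psi_1=\bar\rho(\bar f)-f-\cL\psi_0$. For $\psi=\psi_0+\lambda^{-1}\psi_1$,
\[
f+\cG\psi=\bar\rho(\bar f)+\lambda^{-1}\cL\psi_1,\qquad\text{so that}\quad\rho(f)=\bar\rho(\bar f)+O(\lambda^{-1}).
\]
When $f=F$ we have $\psi_0=\bar\chi$ and $\Phi_\psi=(I+\nabla\bar\chi)\Sigma(I+\nabla\bar\chi)^\top+O(\lambda^{-1})$. Lemma~\ref{lem:approx} gives the expansions at $\lambda=\infty$.

\emph{Part (ii).} In view of part (i) and Propositions~\ref{prop:nash} and~\ref{prop:clt}, it remains to bound $\chi$ for $\lambda\le1$. Since $F=-\cG\chi_0+\lambda\cN\chi_0$,
\[
\chi=\chi_0-\rho(\chi_0)+\lambda\int_0^\infty\big(P_t\cN\chi_0-\rho(\cN\chi_0)\big)\,dt .
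\]
By \eqref{eq:gap}, $\|\chi\|_{p,\infty}\le C(1+\lambda T_\lambda)\le C$.

\emph{Part (iii).} Realize $\eta(t)$ as $\hat\eta(\lambda t)$. As $\lambda=O(\epsilon^2)$, It\^o's formula for $\chi_0$ shows that $X^\epsilon(t)-\epsilon\int_0^{t/\epsilon^2}(I+\nabla\chi_0)\,dM$ tends to zero in probability, uniformly on $[0,T]$. Next apply It\^o's formula to the solution of $\cL\psi=(I+\nabla\chi_0)\Sigma(I+\nabla\chi_0)^\top-\Dst$. It shows that the bracket of the stochastic integral converges in probability to $2\int_0^t\Dst(\hat\eta(\theta s))\,ds$. Conditionally on $\hat\eta$, the integral is still a martingale and this limit is deterministic. The martingale central limit theorem completes the proof. \qed

\section{Estimates Uniform in the Cut-off}\label{app:B}

Constants in this appendix do not depend on $c$, on $\lambda\ge\lambda_0$, on the scale $j$ or on the admissible data. We take $0\le s<t\le1$ and $\tau=t-s$, and write $U(s,t)=U(t)-U(s)$ for increments.

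We treat each scale of the drift by It\^o's formula and control the interaction between distant scales by Young integration. Both devices are familiar from the theory of equations with irregular drift; see for instance \cite{GJ,CG}. Define
\[
\phi_j=\frac1\lambda\int_{u_{j+1}}^{u_j}Q_uF\,du,\qquad \cL^j=\Sigma^j:\nabla^2+F^j\cdot\nabla,\qquad j'=\lceil21j/20\rceil ,
\]
so that $\lambda\cN\phi_j=F^j-F^{j+1}$. Let $N_j$ be the martingale part of $\phi_j(Z(t))$. The symbol $g_j$ stands for either of the two fields
\[
\Sigma^{j+1}-\Sigma^j\qquad\text{and}\qquad\ell_j^{1/10}\,\cL^{j'}\phi_j .
\]

\subsection{Gaussian Estimates}

\begin{lemma}\label{lem:gauss}
For each small $\nu>0$ there is a random integer $J$, with $\P(J>j)\le C_p\ell_j^p$ for every $p$, such that the following bounds hold for all $j\ge J$, all $s<t$ and $0\le m\le3$. Here $\ell=\ell_j$ and $\Lambda=(\ell\tau)^{-\nu}$.
\begin{gather}
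|M(s,t)|\le\Lambda\tau^{1/2},\qquad|N_j(s,t)|\le\Lambda\ell^{1/2}\tau^{1/2},\qquad|\nabla^m\phi_j(\cdot,\eta(t))|_\infty\le\ell^{2-m-\nu},\label{eq:g1}\\
|\nabla^m\phi_j(\cdot,\eta(t))-\nabla^m\phi_j(\cdot,\eta(s))|_\infty\le\Lambda\ell^{2-m}(\tau/u_j)^{1/2},\label{eq:g2}\\
\int_s^t\big(|F^j|_\infty+|F^{j+1}|_\infty+|\nabla g_j|_\infty\big)(\eta(r))\,dr\le\Lambda\tau/\ell,\label{eq:g3}\\
\Big|\int_s^tg_j(\cdot,\eta(r))\,dr\Big|_\infty\le\Lambda\ell\tau^{2/3}.\label{eq:g4}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a fixed point.} It suffices to prove each bound in every $L^p$, for fixed $s,t$ and every $\nu>0$, up to a constant. Indeed, Kolmogorov's criterion then gives uniformity in $s,t$; for the last bound in \eqref{eq:g1} we use a time grid of mesh $u_j$ together with \eqref{eq:g2}. Markov's inequality and a union bound over $j$ produce $J$.

For the suprema in $y$ we use the inequality $|g|_\infty\le C\|g\|_{L^p}^{1-2/p}\|g\|_{W^{1,p}}^{2/p}$ on $\T^2$, valid for $p>2$. All the fields below have gradients whose moments are bounded by a fixed power of $1/\ell$. The supremum therefore costs a factor $(\ell\tau)^{-C/p}$, with $p$ as large as we like. By translation invariance, it remains to estimate moments at $y=0$, without the factor $\Lambda$.

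\emph{Step 2: sizes.} For $n>2$ we have $\sum_k|k|^{n-4}e^{-u\Gamma_k}\le Cu^{-(n-2)/3}$. Let $\partial^m$ denote any spatial derivative of order $m$. For $m,m'\ge2$ it follows that
\begin{equation}\label{eq:cov}
\big|\E\big[\partial^mh^u(0,\eta(r))\,\partial^{m'}h^{u'}(0,\eta(r'))\big]\big|\le C\big(u+u'+|r-r'|\big)^{-(m+m'-2)/3}.
\end{equation}
For $m\ge1$ it follows that
\begin{equation}\label{eq:carre}
\sum_k\Gamma_k|\partial_{\eta_k}\partial^mh^u|^2\le Cu^{-1}u^{-2(m-1)/3}.
\end{equation}
The variance of the time increment of $\partial^mh^u$ is at most $2\lambda\tau$ times the left side of \eqref{eq:carre}.

By \eqref{eq:mehler}, $\partial^mQ_u\Sigma$ and $\partial^mQ_uF$ are finite sums of terms $\Theta\prod_i\partial^{m_i}h^u$ with $m_i\ge2$. Here $\Theta$ is a function of $\nabla h^u$ which is bounded, with all its derivatives, uniformly in $c$ and $u$. The degree $\sum_i(m_i-1)$ equals $m$ for $\Sigma$ and $m+1$ for $F$. For $u\asymp\ell^3$, a term of degree $n$ is $O(\ell^{-n})$ in every $L^p$. By \eqref{eq:carre}, applying $\Gamma^{1/2}\nabla_\eta$ multiplies this bound by $u^{-1/2}$, and taking a time increment multiplies it by $(\lambda\tau/u)^{1/2}$.

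In particular $F^j$ and $\nabla\Sigma^j$ are $O(\ell^{-1})$, and $\nabla^m\phi_j=O(\lambda^{-1}\ell^{2-m})$, which also gives \eqref{eq:g2}. The bracket of $N_j$ has density at most $2|\nabla\phi_j|_\infty^2+2\lambda|\Gamma^{1/2}\nabla_\eta\phi_j|_\infty^2$, and the fields inside these suprema contribute $O(\ell)$. The Burkholder--Davis--Gundy inequality then gives \eqref{eq:g1}. Finally,
\[
\cL^{j'}\phi_j=O(\ell/\ell_{j'})=O(\ell^{-1/20}),\qquad\nabla\cL^{j'}\phi_j=O(\ell/\ell_{j'}^2)=O(\ell^{-11/10}),
\]
which gives \eqref{eq:g3}.

\emph{Step 3: cancellation in time.} For $g_j=\Sigma^{j+1}-\Sigma^j$, apply It\^o's formula at $y=0$ to $\lambda^{-1}\int_{u_{j+1}}^{u_j}Q_u\Sigma\,du$. This bounds the integral in \eqref{eq:g4} by $C(u_j+\sqrt{u_j\tau})$ in $L^p$. The integral is also at most $C\tau$, and hence at most $Cu_j^{1/3}\tau^{2/3}=C\ell\tau^{2/3}$.

For the second field we use parity. When $u\in[u_{j+1},u_j]$, the function $\cL^{j'}Q_uF$ is a sum of terms as in Step~2, of degree $3$, built from $h^u$ and $h^{u_{j'}}$. Since the degree is odd, each term contains an odd number of derivatives of even order. At $y=0$, derivatives of even order depend only on the cosine modes. Derivatives of odd order, and with them $\Theta$, depend only on the sine modes.

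Condition on the entire path of the sine modes, which is independent of the cosine modes. The time integral of a term is then a Gaussian polynomial of degree at most $3$, so its conditional $L^p$ norm is at most $C_p$ times its conditional $L^2$ norm \cite[Theorem~5.10]{Ja}. We compute the conditional second moment, a double integral over $r$ and $r'$, by Wick's formula. Each of the two times carries an odd number of Gaussian factors, so every pairing joins a factor at time $r$ to one at time $r'$. By \eqref{eq:cov}, that pair has covariance at most
\[
Cu^{-(m-1)/3}\,u'^{-(m'-1)/3}\,\big(u_j/|r-r'|\big)^{2/3},\qquad u,u'\le u_j .
\]
This gains the factor $(u_j/|r-r'|)^{2/3}$ over the sizes in Step~2, and the integral of that factor over $[s,t]^2$ is $C\ell^2\tau^{4/3}$. Minkowski's inequality in the sine modes now gives
\[
\Big\|\int_s^t\cL^{j'}\phi_j(0,\eta(r))\,dr\Big\|_p\le C\ell^{-1/20}\,\ell\tau^{2/3},
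\]
which proves \eqref{eq:g4}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

Set $A_j(t)=\int_0^t(F^{j+1}-F^j)(Z(r))\,dr$ and $S_j(t)=\int_0^t(\Sigma^{j+1}-\Sigma^j)(Z(r))\,dr$. We take $\nu$ small in Lemma~\ref{lem:gauss}, and enlarge $J$ so that it exceeds a large deterministic constant. We claim that for every $j\ge J$,
\begin{equation}\label{eq:H}
|A_j(s,t)|\le\ell_j^{1/5-\gamma}\tau^{3/5}+\ell_j^{\gamma}\tau\qquad\text{for all }s<t .
\end{equation}
The proof is a pathwise induction from fine to coarse scales. For fixed $c$ we have $F\in\cS$, so $|F^{j+1}-F^j|$ is at most $u_j$ times a polynomial in $|\eta|$. On each path, \eqref{eq:H} therefore holds for all sufficiently large $j$.

Suppose that it holds for all $i>j$, where $j\ge J$, and write $\ell=\ell_j$ and $u=u_j$. The symbol $\lesssim_i$ denotes inequality up to a factor $C\ell_i^{-C_0\nu}$, with $C$ deterministic and $C_0$ absolute. For $\tau\le u$, \eqref{eq:g3} gives $|A_j(s,t)|\lesssim_j\ell^{1/5}\tau^{3/5}$ directly. For $\tau\ge u$ we proceed in four steps.

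\emph{Step 1: regularity of the path.} We decompose
\[
X(t)=X(0)+M(t)+\int_0^tF^{j+1}(Z(r))\,dr+\sum_{i>j}A_i(t).
\]
By \eqref{eq:g1}, \eqref{eq:g3} and the induction hypothesis,
\begin{equation}\label{eq:holder}
|X(r,r')|\le C\ell^{-\nu}|r-r'|^{1/2-\nu}\qquad\text{whenever }|r-r'|\le\ell^2 .
\end{equation}

\emph{Step 2: freezing the particle.} For $i\ge j$ and any interval of length $\tau\ge u_i$,
\begin{equation}\label{eq:freeze}
\Big|\int_s^tg_i(Z(r))\,dr\Big|\lesssim_i\ell_i\tau^{2/3}+\ell_i^{1/5}\tau .
\end{equation}
Indeed, if $\tau\le\ell_i^{12/5}$ we replace $X(r)$ by $X(s)$ and use \eqref{eq:g4}. By \eqref{eq:g3} and \eqref{eq:holder}, the error is $\lesssim_i\tau^{3/2}/\ell_i\le\ell_i^{1/5}\tau$. A longer interval is cut into pieces of length comparable to $\ell_i^{12/5}$, on which the two terms in \eqref{eq:freeze} are comparable. For $S_i$ the bound also holds when $\tau\le u_i$, since $|S_i(s,t)|\le C\tau$.

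\emph{Step 3: much finer scales.} We use Young's inequality \cite{Yo} in the following form. Suppose that on an interval of length at most $u$,
\[
|f|\le K_1,\qquad|f(r,r')|\le K_1\big(|r-r'|/u\big)^{\theta_1},\qquad|G(r,r')|\le K_2\big(|r-r'|/u\big)^{\theta_2},
\]
with $\theta_1+\theta_2>1$. Then $|\int f\,dG|\le CK_1K_2$ on that interval.

By \eqref{eq:g1}, \eqref{eq:g2} and \eqref{eq:holder}, the function $f=\nabla^m\phi_j(Z)$, for $m=1,2$, satisfies these bounds with $\theta_1=\frac12-\nu$ and $K_1\lesssim_j\ell^{2-m}$. For $i\ge j'>j$ we take $\theta_2=\frac35$ and $G=A_i$ or $S_i$, using \eqref{eq:H} or \eqref{eq:freeze} respectively. On an interval of length at most $u$ this gives
\begin{align*}
\Big|\int(\cL-\cL^{j'})\phi_j(Z(r))\,dr\Big|&=\Big|\sum_{i\ge j'}\Big(\int\nabla\phi_j\,dA_i+\int\nabla^2\phi_j:dS_i\Big)\Big|\\
&\lesssim_j u\sum_{i\ge j'}\Big(\ell_i^{1/5-\gamma}\ell^{-1/5}+\ell\,\ell_i^\gamma+\ell_i^{-C_0\nu}\big(\ell_i/\ell+\ell_i^{1/5}\big)\Big)\lesssim_j u\,\ell^{2\gamma}.
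\end{align*}
The last inequality uses $\ell_{j'}\le\ell^{21/20}$ and $\frac{21}{20}(\frac15-\gamma)-\frac15>2\gamma$. Summing over consecutive intervals, we obtain the bound $\lesssim_j\ell^{2\gamma}\tau$ on any interval of length $\tau\ge u$.

\emph{Step 4: It\^o's formula.} Since $\lambda\cN\phi_j=F^j-F^{j+1}$,
\[
A_j(s,t)=\phi_j(Z(s))-\phi_j(Z(t))+N_j(s,t)+\int_s^t\cL^{j'}\phi_j(Z)\,dr+\int_s^t(\cL-\cL^{j'})\phi_j(Z)\,dr .
\]
For $\tau\ge\ell^3$ we apply \eqref{eq:g1}, then \eqref{eq:freeze} with $i=j$, and then Step~3. This gives
\[
|A_j(s,t)|\lesssim_j\ell^2+\ell^{1/2}\tau^{1/2}+\ell^{9/10}\tau^{2/3}+\ell^{1/10}\tau+\ell^{2\gamma}\tau\lesssim_j\ell^{1/5}\tau^{3/5}+\ell^{2\gamma}\tau .
\]
As $\nu$ is small and $J$ is large, the implicit factor is at most $\ell^{-\gamma}$. This closes the induction. It also shows that \eqref{eq:freeze} holds for every $S_i$ with $i\ge J$.

We can now conclude. Write $A=\int F^J(Z)\,dr+\sum_{i\ge J}A_i$. Then \eqref{eq:g3} and \eqref{eq:H} give $|A(s,t)|\le C\ell_J^{-2}\tau^{3/5}$. All moments of $\ell_J^{-1}$ are bounded, so \eqref{eq:loc1} follows. On the event $J\le j$, we obtain \eqref{eq:loc2} and \eqref{eq:loc3} by summing \eqref{eq:H} and \eqref{eq:freeze} over $i\ge j$, after renaming $\nu$. The event $J>j$ has probability smaller than any power of $\ell_j$. On it we bound the two integrals by $|A(t)|+\int_0^1|F^j|_\infty\,dr$ and by $C\tau$ respectively, and apply H\"older's inequality. \qed

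\subsection{Proof of Proposition~\ref{prop:overlap}}

Bounded values of $c$ give finitely many surfaces, which are covered by Proposition~\ref{prop:nash}. For large $c$, \eqref{eq:small} shows that the two conditional laws overlap after smoothing. We remove the smoothing one scale at a time.

Let $\E^\eta$ denote expectation given the path of $\eta$; under it $M$ is still a martingale. Let $\mathfrak m_t$ be the difference of the conditional laws of $Y(t)$ for the two starting points. Put $t_n=1-2^{-n}$ and $r_n=2^{-0.51n}$. Let $G_n$ be convolution with the centered Gaussian of covariance $r_n^2I$, and define $d_n=\sup_{|f_0|\le1}\mathfrak m_{t_n}(G_nf_0)$. We claim that, uniformly in $c$ and $\lambda\ge\lambda_0$,
\begin{equation}\label{eq:dn}
\E d_{n+1}\le\E d_n+C2^{-n/200}.
\end{equation}

Let $\tau=t_{n+1}-t_n$ and choose $j$ with $\ell_j\asymp\tau^{2/5}$. Let $f=G_{n+1}f_0$ with $|f_0|\le1$, so that $|\nabla^mf|\le Cr_n^{-m}$. Let $\Psi_z(t,\cdot)$ be the convolution of $f$ with the centered Gaussian of covariance
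\[
\mathcal C_t(z)=2\int_t^{t_{n+1}}\Sigma^j(z,\eta(r))\,dr,
\]
and put $\tilde f(z)=\Psi_z(t_n,z)$. The function $\tilde f$ is periodic, is bounded by $1$, and is determined by the path of $\eta$.

\emph{Step 1: comparison with a Gaussian.} Take $z=X(t_n)$ and set
\[
\tilde X(t)=z+M(t_n,t),\qquad R(t)=\int_{t_n}^t\big(\Sigma(Z(r))-\Sigma^j(z,\eta(r))\big)\,dr .
\]
By \eqref{eq:loc3}, \eqref{eq:loc1} and the bound $\|\nabla\Sigma^j\|_{p,\infty}\le C\ell_j^{-1-\nu}$,
\[
\E\sup_{[t_n,t_{n+1}]}|R|\le C\tau^{-\nu}\big(\ell_j\tau^{2/3}+\ell_j^{1/5}\tau+\tau^{3/2}/\ell_j\big)\le C\tau^{16/15-\nu}.
\]
It\^o's formula gives $\E^\eta[f(\tilde X(t_{n+1}))-\tilde f(z)]=\E^\eta\int\nabla^2\Psi_z(t,\tilde X(t)):dR(t)$. The semimartingale $\nabla^2\Psi_z(t,\tilde X(t))$ is bounded by $Cr_n^{-2}$ and its drift by $Cr_n^{-4}$. Integrating by parts, we find
\[
\big|\E^\eta\big[f(X(t_{n+1}))-\tilde f(X(t_n))\big]\big|\le C\,\E^\eta\Big[r_n^{-1}|A(t_n,t_{n+1})|+(r_n^{-2}+\tau r_n^{-4})\sup|R|\Big].
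\]
The right side does not depend on $f_0$, and its expectation is at most $C\tau^{1/50}$.

\emph{Step 2: regularity of $\tilde f$.} We first note that $a_u(P)\ge I/(3+3|P|^2)$ for all $u$ and all $P\in\R^2$. Indeed, in any orthonormal coordinates $a_{11}(x)=(1+x_2^2)/(1+|x|^2)$. Let $x=P+s_u\xi$ with $\xi$ standard normal. Given $x_2$, Jensen's inequality in $x_1$ bounds the mean of $a_{11}(x)$ below by
\[
\frac{1+x_2^2}{1+x_2^2+|P|^2+s_u^2}\ge\frac1{1+|P|^2}\cdot\frac{x_2^2}{x_2^2+s_u^2}.
\]
Since $|x_2|$ stochastically dominates $s_u|\xi_2|$, the mean of the last fraction is at least $\E[\xi_2^2/(1+\xi_2^2)]=0.344\ldots>\frac13$.

By \eqref{eq:mehler} and the Cauchy--Schwarz inequality, it follows that
\[
|\mathcal C_{t_n}^{-1}|_\infty\le C\tau^{-2}\int_{t_n}^{t_{n+1}}\big(1+|\nabla h^{u_j}|_\infty^2\big)\,dr .
\]
The variance of $\nabla h^{u_j}$ is $O(1+j)$, so $\|\nabla h^{u_j}\|_{p,\infty}\le C\ell_j^{-\nu}$ as in Lemma~\ref{lem:gauss}. Differentiating the Gaussian with respect to its mean and its covariance gives
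\[
|\nabla\tilde f|_\infty\le C|\mathcal C_{t_n}^{-1}|_\infty^{1/2}+Cr_n^{-2}|\nabla\mathcal C_{t_n}|_\infty .
\]
The right side does not depend on $f_0$. Its expectation is at most $C\tau^{-\nu}(\tau^{-1/2}+r_n^{-2}\tau/\ell_j)\le C\tau^{-1/2-\nu}$. Thus $|\tilde f-G_n\tilde f|_\infty\le Cr_n|\nabla\tilde f|_\infty$ is bounded by a variable of mean at most $C\tau^{1/100-\nu}$.

Steps 1 and 2 allow us to replace $\mathfrak m_{t_{n+1}}(f)$ first by $\mathfrak m_{t_n}(\tilde f)$ and then by $\mathfrak m_{t_n}(G_n\tilde f)\le d_n$. This proves \eqref{eq:dn}.

\emph{Step 3: the coarse scale.} For continuous $f_0$ we have $\mathfrak m_{t_n}(G_nf_0)\to\mathfrak m_1(f_0)$. Fatou's lemma and \eqref{eq:dn} therefore give, for every $n\ge1$,
\begin{equation}\label{eq:tv}
2\,\E\,d_{TV}(q_y,q_{y'})\le\E d_n+C2^{-n/200}.
\end{equation}
Fix $n$ and let $c\to\infty$. For every $\xi\in\R^2$,
\[
\E^\eta\exp\Big(i\xi\cdot M(t_n)+\int_0^{t_n}\xi\cdot\Sigma(Z(r))\xi\,dr\Big)=1 .
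\]
By \eqref{eq:small}, each Fourier coefficient of the conditional law of $Y(t_n)-Y(0)$ thus converges in $L^1$ to that of a standard Brownian motion at time $t_n\ge\frac12$. The convergence is uniform in $\lambda$ and in the starting point. The Fourier multipliers of $G_n$ are summable, so the smoothed densities converge uniformly on $\T^2$, in mean. Hence $\limsup_{c\to\infty}\E d_n\le2(1-\delta_1)$, where $\delta_1>0$ is the minimum of the transition density of Brownian motion on $\T^2$ at time $\frac12$. Choosing first $n$ and then $c$ large in \eqref{eq:tv} proves (O). \qed

\begin{thebibliography}{99}
\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.}, 126:2323--2366, 2016.
\bibitem{DKP} A. Djurdjevac, H. Kremp and N. Perkowski. Rough homogenization for Langevin dynamics on fluctuating Helfrich surfaces. arXiv:2207.06395, 2022.
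\bibitem{Du} A. B. Duncan. \emph{Diffusion on rapidly-varying surfaces}. PhD thesis, University of Warwick, 2013.
\bibitem{DEPS} A. B. Duncan, C. M. Elliott, G. A. Pavliotis and A. M. Stuart. A multiscale analysis of diffusions on rapidly varying surfaces. \emph{J. Nonlinear Sci.}, 25:389--449, 2015. We refer to the version arXiv:1311.1007.
\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Ga} J. Garnier. Homogenization in a periodic and time-dependent potential. \emph{SIAM J. Appl. Math.}, 57:95--111, 1997.
\bibitem{GS} J. Geng and Z. Shen. Homogenization of parabolic equations with non-self-similar scales. arXiv:1903.04465, 2019.
\bibitem{GJ} M. Gubinelli and M. Jara. Regularization by noise and stochastic Burgers equations. \emph{Stoch. PDE: Anal. Comp.}, 1:325--350, 2013.
\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
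\bibitem{KP} M. L. Kleptsyna and A. L. Piatnitski. Homogenization of a random non-stationary convection-diffusion problem. \emph{Russian Math. Surveys}, 57:729--751, 2002.
\bibitem{Ku} H. Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.
\bibitem{NB} A. Naji and F. L. H. Brown. Diffusion on ruffled membrane surfaces. \emph{J. Chem. Phys.}, 126:235103, 2007.
\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80:931--954, 1958.
\bibitem{PZ} A. Piatnitski and E. Zhizhina. Homogenization of parabolic problems for non-local convolution type operators under non-diffusive scaling of coefficients. arXiv:2506.00872, 2025.
\bibitem{Re} P. Reimann. Brownian motors: noisy transport far from equilibrium. \emph{Phys. Rep.}, 361:57--265, 2002.
\bibitem{RS} E. Reister and U. Seifert. Lateral diffusion of a protein on a fluctuating membrane. \emph{Europhys. Lett.}, 71:859--865, 2005.
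\bibitem{Rh} R. Rhodes. On homogenization of space-time dependent and degenerate random flows II. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 44:673--692, 2008.
\bibitem{Yo} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.
\end{thebibliography}

\end{document}
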